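\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Ftwo}{\mathbb{F}_2}
\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Tree}{\mathcal{T}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Bx}{Box}

\title{Surjectively Universal Polish Algebras\\ for Varieties Beyond Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ding solved a problem of Kechris by constructing a Polish group of which every Polish group is a quotient. We show that the corresponding statement fails for some varieties of algebras, and we determine when it holds for varieties with a countable signature and a group reduct: exactly when an ordinal rank of continuity has a countable bound. Our main results include: a construction, valid in every variety, of one Polish algebra that maps onto all those of rank below a given countable ordinal; the existence of surjectively universal Polish rings, Lie rings and Boolean algebras; and the proof that there is no surjectively universal Polish loop, quasigroup, gyrogroup, Mal'tsev algebra or near-ring.
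\end{abstract}

\section{Introduction}\label{sec:intro}

In a variety with a countable signature, every countable algebra is a quotient of a single one, the free algebra on countably many generators. Once the algebras carry a separable and completely metrisable topology, that is, once they are \emph{Polish}, this argument breaks down. Free topological algebras are seldom metrisable. If one puts a coarser, metrisable topology on them, then homomorphisms may cease to be continuous, and the operations may fail to extend to the completion.

For groups, the resulting question was asked by Kechris \cite[Problem 2.10]{Kec94} (see also \cite[Problem 1.4.2]{BK96}): is there a Polish group of which every Polish group is a topological quotient? Such a group is called \emph{surjectively universal}. The abelian case was solved by Shakhmatov, Pelant and Watson \cite{SPW95}. The general case was solved by Ding \cite{Din12}, using the metrics on free groups introduced in \cite{DG07}, and Pestov and Uspenskij \cite{PU14} later gave a shorter proof.

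The question makes sense for rings, for loops, and for any other equationally defined class.
\begin{quote}
\emph{Does every variety with a countable signature have a surjectively universal Polish algebra? If not, which varieties do?}
\end{quote}
Kechris's question concerned groups, and we have not found this general form of it in print. To our knowledge it was undecided even for commutative rings, and no variety was known for which the answer is negative.

\subsection{Contributions}

We answer the first question negatively, and we answer the second for all varieties whose algebras are groups with additional operations.

Both answers rest on an ordinal \emph{rank} of a continuous operation $f$ on a complete separable metric space. Suppose that we want to know $f(x)$ up to $\epsilon$, and that we may repeatedly ask for $x$ up to a precision of our choice. If $f$ is uniformly continuous, one request is enough. In general the next precision depends on the earlier answers, and the rank measures the number of requests needed. Our results are the following.
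\begin{enumerate}[(I)]
\item\label{res:bounded} In every variety, and for every countable ordinal $\alpha$, there is one Polish algebra of which all Polish algebras of rank less than $\alpha$ are quotients.
\item\label{res:criterion} A variety with a group reduct has a surjectively universal Polish algebra if and only if the ranks of its Polish algebras have a countable upper bound.
\item\label{res:rings} Every variety of abelian groups with multiadditive operations has one. In particular there is a surjectively universal Polish ring, commutative ring, Lie ring and Boolean algebra.
\item\label{res:loops} The varieties of quasigroups, loops, left Bol loops, gyrogroups, Mal'tsev algebras and near-rings have none.
\end{enumerate}
Thus universality is lost if one removes associativity from groups, or one distributive law from rings. For varieties without a group reduct we obtain a sufficient condition and an obstruction, but no criterion like (\ref{res:criterion}). The case of lattices, for instance, is left open.

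\subsection{Organisation of the Paper}

Section \ref{sec:background} collects the standard facts that we use. Section \ref{sec:framework} defines the rank and states the results precisely. Results (\ref{res:bounded})--(\ref{res:loops}) are then proved, in this order, in Sections \ref{sec:universal}--\ref{sec:negative}. Section \ref{sec:comparison} relates them to earlier work, and Section \ref{sec:conclusion} lists some open questions.

\section{Technical Background}\label{sec:background}

We write $\N=\{0,1,2,\dots\}$, and $B(x,r)$ for the open ball of radius $r$ around $x$. Finite powers of a (pseudo)metric space carry the maximum (pseudo)metric, and the empty set has diameter $0$.

\subsection{Polish Algebras}

Throughout, $\Sigma$ is a countable signature of finitary operation symbols, and $\V$ is a \emph{variety} of $\Sigma$-algebras, i.e., the class of models of a set of identities \cite{BS81}.

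\begin{defi}[Polish algebra]
A \emph{Polish algebra} is an algebra on a nonempty Polish space whose operations are jointly continuous. A \emph{quotient map} is a continuous, open and surjective homomorphism. A Polish algebra $U\in\V$ is \emph{surjectively universal} for $\V$ if there is a quotient map from $U$ onto every Polish algebra in $\V$.
\end{defi}

We say that $\V$ \emph{has a group reduct} if there are terms $x\cdot y$, $x^{-1}$ and $1$ that satisfy the group axioms in $\V$. Adding terms to the signature changes neither the Polish algebras nor their homomorphisms, so in this case we assume that the group operations belong to $\Sigma$.

\subsection{Polish Groups}

The following facts can be found in \cite[\S1.2]{BK96} and \cite[Chapter 2]{Gao09}.

\begin{prop}\label{prop:groups}
Let $G$ be a Polish group.
\begin{enumerate}[(1)]
\item There is a compatible left-invariant metric $d_\ell$ on $G$. Writing $\|x\|=d_\ell(1,x)$, the \emph{two-sided metric}
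\[
D(x,y)=\|x^{-1}y\|+\|xy^{-1}\|
\]
is compatible and complete. Up to uniform equivalence, it does not depend on $d_\ell$.
\item If $N$ is a closed normal subgroup, then $G/N$ is a Polish group, and the map $(xN,yN)\mapsto d_\ell(x^{-1}y,N)$ is a compatible left-invariant metric on it.
\item A continuous homomorphism of $G$ onto a Polish group is open.
\end{enumerate}
\end{prop}

\subsection{Well-Founded Trees}

A \emph{tree} on a countable set $E$ is a set $\Tree$ of finite sequences from $E$ that is closed under initial segments. It is \emph{well-founded} if it has no infinite branch. In that case each $s\in\Tree$ has a countable ordinal height
\[
\height(s)=\sup\{\height(s^\frown a)+1\mid s^\frown a\in\Tree\}.
\]
We let $\height(\Tree)$ be the height of the empty sequence, or $0$ if $\Tree$ is empty.

\begin{prop}[Boundedness theorem, {\cite[Theorem 31.2]{Kec95}}]\label{prop:boundedness}
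Let $P$ be a Borel subset of a Polish space, and let $(\Tree_\sigma)_{\sigma\in P}$ be well-founded trees on $E$ such that $\{\sigma\mid s\in\Tree_\sigma\}$ is Borel for every $s$. Then $\sup_{\sigma\in P}\height(\Tree_\sigma)<\omega_1$.
\end{prop}

\section{Presentation of the Rank and Results}\label{sec:framework}

In this section $(A,d)$ is a nonempty complete separable metric space, $f:A^n\to A$ is continuous, $n\ge1$ and $\epsilon>0$. The next definition is a variant, for a single function, of the transfinite derivation of uniformities of Ginsburg and Isbell \cite{GI59}.

\begin{defi}[Rank of a set]\label{def:rank}
We define families $\R_\alpha=\R_\alpha(f,\epsilon)$ of subsets of $A^n$ by recursion on $\alpha$:
\begin{itemize}
\item $S\in\R_0$ if $\diam f(S)\le\epsilon$;
\item for $\alpha>0$, $S\in\R_\alpha$ if there is $r>0$ such that every subset of $S$ of diameter at most $r$ belongs to $\bigcup_{\beta<\alpha}\R_\beta$.
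\end{itemize}
The least $\alpha$ with $S\in\R_\alpha$ is denoted by $\rk_{f,\epsilon}(S)$.
\end{defi}

Each $\R_\alpha$ is closed under subsets, and hence $\R_\beta\subseteq\R_\alpha$ for $\beta<\alpha$. To see that the rank exists, let $E$ be a countable set together with a map $E\to A^n$ with dense range, which we omit from the notation. For a finite sequence $s=(a_0,\dots,a_{m-1})$ from $E$, put
\begin{equation}\label{eq:tree}
S_s=\bigcap_{i<m}B(a_i,2^{-i}),\qquad \Tree(f,\epsilon)=\{s\mid \diam f(S_s)>\epsilon\},
\end{equation}
where $S_\emptyset=A^n$.

\begin{lem}\label{lem:countable}
The tree $\Tree=\Tree(f,\epsilon)$ is well-founded, and $A^n\in\R_{\height(\Tree)+1}$. In particular $\rk_{f,\epsilon}(S)$ exists and is countable for every $S\subseteq A^n$.
\end{lem}
\begin{proof}
Along an infinite branch, the sets $S_s$ would be nonempty and decreasing, with diameters tending to $0$. By completeness there would be a point each of whose neighbourhoods contains one of them. This contradicts the continuity of $f$ at that point.

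If $s\notin\Tree$ then $S_s\in\R_0$. We show by induction on the height that $S_s\in\R_{\height(s)+1}$ for $s\in\Tree$. Let $s$ have length $m$. A subset of $S_s$ of diameter at most $2^{-m-1}$ is contained in $S_{s^\frown a}$ for some $a\in E$. The latter set belongs to $\R_0$ or, by the inductive hypothesis, to $\R_{\height(s^\frown a)+1}$. Both families are contained in $\R_{\height(s)}$.
\end{proof}

\begin{defi}[Rank of an algebra]
We put $\rk(f)=\sup_{\epsilon>0}\rk_{f,\epsilon}(A^n)$. If $A$ is a Polish algebra and $d$ is a compatible complete metric on it, then $\rk(A,d)$ is the supremum of $\rk(f)$ over the basic operations $f$ of positive arity.
\end{defi}

It suffices to consider $\epsilon=2^{-k}$ for $k\in\N$, so these ordinals are countable. They do not change if $d$ is replaced by a uniformly equivalent metric $d'$. Indeed, if $d\le\epsilon$ implies $d'\le\epsilon'$, then induction on $\alpha$ shows that the family $\R_\alpha(f,\epsilon)$ for $d$ is contained in the family $\R_\alpha(f,\epsilon')$ for $d'$. When $\V$ has a group reduct, we may therefore write $\rk(A)$ for the rank with respect to any two-sided metric.

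\begin{rem}\label{rem:game}
Finite ranks can be bounded by playing a game. Let $S_0=A^n$. In round $j=1,\dots,m$ we choose $r_j>0$, and an opponent chooses a nonempty $S_j\subseteq S_{j-1}$ of diameter at most $r_j$. If we have a strategy that ensures $\diam f(S_m)\le\epsilon$, then downward induction gives $S_j\in\R_{m-j}$ in every play following it. Hence $\rk_{f,\epsilon}(A^n)\le m$.
\end{rem}

\begin{exa}\label{exa:small}
A uniformly continuous operation has rank at most $1$. A locally compact Polish space has a compatible metric whose closed balls are compact. For this metric every continuous operation is uniformly continuous on bounded sets, and so has rank at most $2$.
\end{exa}

\subsection{Summary of Contributions}

Results (\ref{res:bounded})--(\ref{res:loops}) read as follows.

\begin{thm}[Universality for bounded rank]\label{thm:bounded}
For every variety $\V$ and every countable ordinal $\alpha>0$, there is a Polish algebra $U_\alpha\in\V$ with the following property. If $A\in\V$ is a Polish algebra and $\rk(A,d)<\alpha$ for some compatible complete metric $d$, then there is a quotient map $U_\alpha\to A$.
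\end{thm}

\begin{thm}[Characterisation]\label{thm:criterion}
If $\V$ has a group reduct, the following are equivalent:
\begin{enumerate}[(1)]
\item $\V$ has a surjectively universal Polish algebra;
\item some Polish algebra in $\V$ has a continuous homomorphism onto every Polish algebra in $\V$;
\item $\sup\{\rk(A)\mid A\in\V\text{ is a Polish algebra}\}<\omega_1$.
\end{enumerate}
\end{thm}

\begin{thm}[Multiadditive varieties]\label{thm:rings}
Suppose that $\V$ has an abelian group reduct, and that every other basic operation is additive in each argument. Then $\V$ has a surjectively universal Polish algebra.
\end{thm}

\begin{thm}[Non-existence]\label{thm:negative}
Let $\V$ be the variety of quasigroups, of loops, of left Bol loops, of gyrogroups, of Mal'tsev algebras or of near-rings. Then no Polish algebra in $\V$ has a continuous homomorphism onto every Polish algebra in $\V$.
\end{thm}

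\section{Universal Algebras for Bounded Rank}\label{sec:universal}

This section proves Theorem \ref{thm:bounded}. We fix $\V$ and $\alpha$. The proof has three parts.
\begin{enumerate}[(1)]
\item (Subsection \ref{sub:def}) We take the largest pseudometric on a term algebra that satisfies a fixed list of constraints, and let $U_\alpha$ be the completion.
\item (Subsection \ref{sub:model}) We show that $U_\alpha$ is a Polish algebra in $\V$.
\item (Subsection \ref{sub:univ}) Given $(A,d)$, we construct an interpretation of the terms in $A$ and, at the same time, a reparametrisation of $d$ under which the constraints hold.
\end{enumerate}
The first part follows the construction of free quantitative algebras \cite{MPP16}, in the version where the operations need not be nonexpansive \cite{MSV24}. We prove the little that we need about it.

\subsection{Definition of \texorpdfstring{$U_\alpha$}{U}}\label{sub:def}

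Extend $\Sigma$ by a new constant $\ast$ and by new unary symbols $u_{k,i}$ for $k,i\in\N$. The terms $u_{k,i}(t)$ will name points close to $t$, and these new operations will not be continuous. Let $T$ be the countable set of closed terms of the extended signature. Write $T$ as the union of finite sets $T_0\subseteq T_1\subseteq\cdots$, each closed under subterms. For $\bar a\in T^n$, let $|\bar a|$ be the least $l$ with $\bar a\in T_l^n$.

For each ordinal $\gamma$ with $0<\gamma\le\alpha$, fix ordinals $\gamma[l]<\gamma$, for $l\in\N$, such that
\begin{equation}\label{eq:fund}
\text{every $\rho<\gamma$ satisfies $\rho\le\gamma[l]$ for all sufficiently large $l$.}
\end{equation}
If $\gamma$ is a successor we take its predecessor, and otherwise an increasing cofinal sequence.

\begin{defi}[Paths]
\emph{Paths} $p$ and their \emph{clocks} $\gamma(p)$ are defined inductively.
\begin{itemize}
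\item For $f\in\Sigma$ of arity $n\ge1$ and $k\in\N$, the pair $(f,k)$ is a path, with clock $\alpha$.
\item If $p=(f,k,\bar a_1,\dots,\bar a_m)$ is a path with $\gamma(p)>0$, and $\bar a\in T^n$, then $p^\frown\bar a$ is a path, with clock $\gamma(p)[\,|\bar a|\,]$.
\end{itemize}
A path with clock $0$ is \emph{terminal}.
\end{defi}

There are countably many paths. By listing them so that each comes after its initial segments, we can fix an injective map $\nu$ from paths to $\N$ with
\begin{equation}\label{eq:nu}
\nu(f,k)>k\qquad\text{and}\qquad\nu(p^\frown\bar a)>\nu(p).
\end{equation}
For a pseudometric $\delta$ on $T$, each path determines a set of tuples:
\[
S^\delta(f,k)=T^n,\qquad S^\delta(p^\frown\bar a)=\{\bar x\in S^\delta(p)\mid\delta(\bar x,\bar a)<2^{-\nu(p)}\}.
\]

\begin{defi}[Admissible pseudometric]
A pseudometric $\delta:T^2\to[0,1]$ is \emph{admissible} if:
\begin{enumerate}
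\item[(A1)] $\delta(s(\bar t),s'(\bar t))=0$ for every identity $s=s'$ of $\V$ and every tuple $\bar t$ from $T$;
\item[(A2)] $\delta(u_{k,i}(t),t)\le2^{-k}$ for all $k,i\in\N$ and $t\in T$;
\item[(A3)] $\delta(f(\bar x),f(\bar y))\le2^{-k}$ for every terminal path $p=(f,k,\dots)$ and all $\bar x,\bar y\in S^\delta(p)$.
\end{enumerate}
\end{defi}

\begin{lem}\label{lem:largest}
There is a largest admissible pseudometric $\Delta$.
\end{lem}
\begin{proof}
The zero pseudometric is admissible. Let $\Delta$ be the pointwise supremum of all admissible pseudometrics. It is a pseudometric and satisfies (A1) and (A2). If $\delta$ is admissible then $\delta\le\Delta$, so $S^\Delta(p)\subseteq S^\delta(p)$ for every path $p$. Hence (A3) passes to the supremum too.
\end{proof}

We let $U=U_\alpha$ be the metric completion of $(T,\Delta)$, and we keep the name $\Delta$ for its metric. It is a Polish space. The canonical map $\iota:T\to U$ preserves distances and has dense range.

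\subsection{Proof that \texorpdfstring{$U_\alpha$}{U} is a Polish Algebra in \texorpdfstring{$\V$}{V}}\label{sub:model}

\begin{lem}\label{lem:extend}
For every $f\in\Sigma$ there is a continuous operation $f^U$ on $U$ such that $f^U(\iota\bar t)=\iota f(\bar t)$ for all tuples $\bar t$ from $T$. With these operations, $U\in\V$.
\end{lem}
\begin{proof}
For constants there is nothing to prove. Let $f$ have arity $n\ge1$, and let $\bar z\in U^n$ and $k\in\N$. Start from the path $(f,k)$. As long as the current path $p$ is not terminal, extend it by a tuple $\bar a$ with $\Delta(\bar z,\iota\bar a)<2^{-\nu(p)}$. The clock decreases strictly, so we reach a terminal path $q$ after finitely many steps. The intersection $O$ of the balls $B(\iota\bar a,2^{-\nu(p)})$ used on the way is an open neighbourhood of $\bar z$, and $\iota^{-1}(O)=S^\Delta(q)$. By (A3), the set
\[
F(O)=\{\iota f(\bar t)\mid \iota\bar t\in O\}
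\]
has diameter at most $2^{-k}$.

Thus, as $O$ ranges over all open neighbourhoods of $\bar z$, the nonempty sets $F(O)$ form a Cauchy filter base. Let $f^U(\bar z)$ be its limit. For every open $O$, the set $f^U(O)$ lies in the closure of $F(O)$, so $f^U$ is continuous. If $\bar z=\iota\bar t$, then every $F(O)$ contains $\iota f(\bar t)$, which is therefore the limit.

By (A1), the identities of $\V$ hold on the dense subalgebra $\iota(T)$. By continuity they hold on $U$.
\end{proof}

\subsection{Proof of Universality of \texorpdfstring{$U_\alpha$}{U}}\label{sub:univ}

Fix a Polish algebra $A\in\V$ and a compatible complete metric $d$ with $\rk(A,d)<\alpha$. Replacing $d$ by $\min(d,\frac12)$, we assume that $d\le\frac12$. Let $(e_i)_{i\in\N}$ list a countable dense subset of $A$, with every element repeated infinitely often.

Given a map $h:T\to A$ and positive numbers $(r_m)_{m\in\N}$, we associate with each path a set of tuples from $A$:
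\[
S(f,k)=A^n,\qquad S(p^\frown\bar a)=S(p)\cap B(h\bar a,r_{\nu(p)}).
\]

\begin{lem}\label{lem:interpret}
There are a $\Sigma$-homomorphism $h:T\to A$ and positive numbers $r_m$, with $r_0=1$ and $r_{m+1}\le r_m/3$, such that:
\begin{enumerate}
\item[(H1)] for all $t\in T$ and $k\in\N$, the set $\{h(u_{k,i}(t))\mid i\in\N\}$ is a dense subset of $B(ht,r_k)$;
\item[(H2)] for every path $p=(f,k,\dots)$, the ordinal $\rk_{f,r_k}(S(p))$ is $0$ or is less than $\gamma(p)$.
\end{enumerate}
\end{lem}
\begin{proof}
We set $r_0=1$ and choose $r_m$ at stage $m\ge1$. At any moment, $h$ is defined on a finite set that is closed under subterms. Whenever we extend $h$, we treat subterms first and apply the following rules:
\[
h(\ast)=e_0,\qquad h(f(\bar t))=f^A(h\bar t)\quad\text{for }f\in\Sigma,
\]
\[
h(u_{k,i}(t))=\begin{cases}
e_i&\text{if $r_k$ has already been chosen and $d(e_i,ht)<r_k$,}\\
ht&\text{otherwise.}
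\end{cases}
\]

At stage $m$ we first extend $h$ so that its domain contains $T_m$. If $m$ is not of the form $\nu(p)$ for a non-terminal path $p$, we put $r_m=r_{m-1}/3$.

Suppose instead that $m=\nu(p)$, where $p=(f,k,\bar a_1,\dots,\bar a_j)$ is not terminal. Extend $h$ to the entries of $\bar a_1,\dots,\bar a_j$. By \eqref{eq:nu}, the number $r_k$ and all the radii occurring in $S(p)$ have been chosen. So the ordinal
\[
\rho=\rk_{f,r_k}(S(p))
\]
is determined. Condition (H2) holds for $p$: if $j=0$ this is because $\rk(A,d)<\alpha$, and if $j>0$ it was secured at the earlier stage devoted to the predecessor of $p$. Since $\gamma(p)>0$, we have $\rho<\gamma(p)$.

By \eqref{eq:fund} there is $l$ such that $\rho\le\gamma(p)[l']$ for all $l'>l$. Extend $h$ so that its domain contains $T_l$. Now choose $r_m\in(0,r_{m-1}/3]$ so small that:
\begin{enumerate}[(a)]
\item $B(h\bar a,r_m)\in\R_0(f,r_k)$ for each of the finitely many $\bar a\in T_l^n$;
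\item if $\rho>0$, then every $S'\subseteq S(p)$ of diameter at most $2r_m$ has $\rk_{f,r_k}(S')<\rho$.
\end{enumerate}
The first requirement can be met because $f^A$ is continuous, and the second by Definition \ref{def:rank}.

This secures (H2) for every path $p^\frown\bar a$, whatever values $h$ receives later. If $|\bar a|\le l$, then $S(p^\frown\bar a)$ has rank $0$ by (a). If $\rho=0$, it has rank $0$ as a subset of $S(p)$. In the remaining case, (b) shows that its rank is less than
\[
\rho\le\gamma(p)[\,|\bar a|\,]=\gamma(p^\frown\bar a).
\]

After all stages, $h$ is a $\Sigma$-homomorphism on $T$ and (H2) holds. By the rules, each $h(u_{k,i}(t))$ lies in $B(ht,r_k)$. Only finitely many terms were treated before $r_k$ was chosen, and each $e_i$ is listed infinitely often. Hence every $e_i$ in $B(ht,r_k)$ is of the form $h(u_{k,i'}(t))$. This gives (H1).
\end{proof}

Fix $h$ and $(r_m)$ as in the lemma. Let $\varphi$ be the increasing homeomorphism of $[0,1]$ that sends $r_m$ to $2^{-m}$ and is affine on each interval $[r_{m+1},r_m]$. Since $r_{m+1}\le r_m/3$, consecutive slopes satisfy
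\[
\frac{2^{-m-1}}{r_m-r_{m+1}}\ \le\ \frac{3\cdot2^{-m-2}}{r_m}\ \le\ \frac{2^{-m-2}}{r_{m+1}-r_{m+2}}.
\]
So $\varphi$ is concave, and $d'=\varphi\circ d$ is a complete metric, uniformly equivalent to $d$. We have
\begin{equation}\label{eq:phi}
d'<2^{-m}\iff d<r_m,\qquad\qquad d'\le2^{-m}\iff d\le r_m.
\end{equation}

\begin{lem}\label{lem:hom}
There is a nonexpansive homomorphism $\pi:(U,\Delta)\to(A,d')$ with $\pi\circ\iota=h$.
\end{lem}
\begin{proof}
We check that $\delta(t,t')=d'(ht,ht')$ is admissible. Condition (A1) holds because $A\in\V$, and (A2) follows from (H1) and \eqref{eq:phi}. For (A3), let $p=(f,k,\dots)$ be terminal. By \eqref{eq:phi}, $h$ maps $S^\delta(p)$ into $S(p)$. By (H2), $f^A(S(p))$ has $d$-diameter at most $r_k$, hence $d'$-diameter at most $2^{-k}$.

Lemma \ref{lem:largest} now gives $\delta\le\Delta$. As $d'$ is complete, $h$ induces a nonexpansive map $\pi$ on $U$. It is a homomorphism on $\iota(T)$, and hence on $U$ by continuity.
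\end{proof}

\begin{lem}\label{lem:open}
The homomorphism $\pi$ is open and surjective.
\end{lem}
\begin{proof}
We first show that, for $t\in T$, $y\in A$ and $k\in\N$,
\begin{equation}\label{eq:lift}
d(y,ht)<r_k\quad\Longrightarrow\quad y=\pi z\ \text{ for some $z\in U$ with }\Delta(z,\iota t)\le2^{1-k}.
\end{equation}
Put $t_0=t$. Given $t_j$ with $d(y,ht_j)<r_{k+j}$, use (H1) to choose $t_{j+1}=u_{k+j,i}(t_j)$ with $d(y,ht_{j+1})<r_{k+j+1}$. By (A2), $\Delta(t_j,t_{j+1})\le2^{-k-j}$. So the points $\iota t_j$ converge to some $z$ with $\Delta(z,\iota t)\le2^{1-k}$, and $\pi z=\lim_j ht_j=y$.

Since $d\le\frac12<r_0$, the case $k=0$ of \eqref{eq:lift} shows that $\pi$ is surjective.

Now let $z\in U$ and $k\in\N$, and pick $t$ with $\Delta(z,\iota t)<2^{-k}$. By Lemma \ref{lem:hom} and \eqref{eq:phi}, the open set $B(ht,r_k)$ contains $\pi z$. By \eqref{eq:lift}, it is contained in the image of the ball of radius $3\cdot2^{-k}$ around $z$. Hence $\pi$ is open.
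\end{proof}

Lemmas \ref{lem:extend}, \ref{lem:hom} and \ref{lem:open} prove Theorem \ref{thm:bounded}. Taking $\alpha=3$ and using Example \ref{exa:small}, we obtain the following.

\begin{cor}\label{cor:lc}
Every variety contains a Polish algebra whose quotients include all its locally compact Polish algebras, and all its Polish algebras whose operations are uniformly continuous for some compatible complete metric.
\end{cor}

\section{Varieties with a Group Reduct}\label{sec:groups}

For the converse of Theorem \ref{thm:bounded}, we need to bound the ranks of all quotients of a fixed algebra. With a group reduct, these quotients and their metrics can be parametrised in a Borel way.

\begin{lem}\label{lem:quotients}
Let $\V$ have a group reduct, and let $U\in\V$ be a Polish algebra. There is a countable ordinal $\beta$ such that $\rk(A)\le\beta$ whenever the Polish algebra $A$ is the image of $U$ under a continuous homomorphism.
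\end{lem}
\begin{proof}
Fix a compatible left-invariant metric $d_\ell$ on $U$ and a countable dense set $E\subseteq U$. For $\sigma\in U^\N$, let $N_\sigma$ be the closure of $\{\sigma_i\mid i\in\N\}$, and put
\[
\|x\|_\sigma=d_\ell(x,N_\sigma)=\inf_i d_\ell(x,\sigma_i).
\]
This is a Borel function of $(\sigma,x)$, and it vanishes exactly when $x\in N_\sigma$.

Let $P$ be the set of those $\sigma$ for which $N_\sigma$ is a normal subgroup whose cosets form a congruence of $U$. By density and continuity, $\sigma\in P$ if and only if $N_\sigma$ contains all the elements
\[
\sigma_i^{-1}\sigma_j,\qquad e\,\sigma_i\,e^{-1},\qquad f(e_1,\dots,e_n)^{-1}f(e_1\sigma_{i_1},\dots,e_n\sigma_{i_n}),
\]
where the indices range over $\N$, $f$ ranges over $\Sigma$, and $e,e_1,\dots,e_n$ range over $E$. These are countably many Borel conditions, so $P$ is Borel.

For $\sigma\in P$, let $A_\sigma=U/N_\sigma$. By Proposition \ref{prop:groups}, it is a Polish group with two-sided metric
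\[
D_\sigma(xN_\sigma,yN_\sigma)=\|x^{-1}y\|_\sigma+\|xy^{-1}\|_\sigma.
\]
Its operations are continuous, because the maps $U^n\to A_\sigma^n$ are open and surjective. By Proposition \ref{prop:groups}(3), every $A$ as in the statement is topologically isomorphic to some $A_\sigma$.

Fix $f\in\Sigma$ of arity $n\ge1$ and $k\in\N$. Let $\Tree_\sigma$ be the tree $\Tree(f,2^{-k})$ of \eqref{eq:tree} for the space $(A_\sigma,D_\sigma)$, built from the natural map $E^n\to A_\sigma^n$. The sets $S_s$ are open. Hence $(\bar a_0,\dots,\bar a_{m-1})\in\Tree_\sigma$ if and only if there are $\bar b,\bar c\in E^n$ with
\[
D_\sigma(f(\bar b),f(\bar c))>2^{-k}\quad\text{and}\quad D_\sigma(\bar b,\bar a_i),\,D_\sigma(\bar c,\bar a_i)<2^{-i}\ \text{ for all }i<m.
\]
This is a Borel condition on $\sigma$. Every $\Tree_\sigma$ is well-founded by Lemma \ref{lem:countable}, so Proposition \ref{prop:boundedness} gives a countable bound on their heights. By Lemma \ref{lem:countable} again, $\rk_{f,2^{-k}}(A_\sigma^n)$ has a countable bound that is independent of $\sigma$. We take for $\beta$ the supremum of these bounds over the countably many pairs $(f,k)$.
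\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The implication (1)$\Rightarrow$(2) is trivial, and (2)$\Rightarrow$(3) is Lemma \ref{lem:quotients}. Since two-sided metrics are complete, (3)$\Rightarrow$(1) follows from Theorem \ref{thm:bounded}.
\end{proof}

\section{Groups, Rings and Multiadditive Operations}\label{sec:rings}

We now verify condition (3) of Theorem \ref{thm:criterion} in the classical cases, using the game of Remark \ref{rem:game}.

\begin{lem}\label{lem:grouprank}
In a Polish group with a two-sided metric, inversion and multiplication have rank at most $2$.
\end{lem}
\begin{proof}
Inversion is an isometry for $D$. For multiplication, play $r_1=\epsilon/8$. Given $S_1$, pick $(a,b)\in S_1$ and choose $r_2$ such that $\|v\|\le r_2$ implies both $\|b^{-1}vb\|\le\epsilon/4$ and $\|ava^{-1}\|\le\epsilon/4$. For $(x,y),(x',y')\in S_2$ we have
\begin{align*}
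(xy)^{-1}(x'y')&=(y^{-1}b)\cdot b^{-1}(x^{-1}x')b\cdot(b^{-1}y'),\\
(xy)(x'y')^{-1}&=(xa^{-1})\cdot a(yy'^{-1})a^{-1}\cdot(ax'^{-1}).
\end{align*}
In each line, the outer factors have norm at most $r_1$ and the middle factor has norm at most $\epsilon/4$. Therefore $D(xy,x'y')\le4r_1+\epsilon/2=\epsilon$.
\end{proof}

With Theorem \ref{thm:criterion}, this recovers Ding's theorem \cite{Din12}. The next lemma gives the new cases.

\begin{lem}\label{lem:multi}
Let $A$ be an abelian Polish group, and let $f:A^n\to A$ be continuous and additive in each argument. Then $\rk(f)\le n$ for the two-sided metric.
\end{lem}
\begin{proof}
The two-sided metric is $2\|x-y\|$, so we may use the metric $\|x-y\|$. Put $\eta=\epsilon/(2(n+1)^n)$. When the opponent has played $S_j$, we pick $\bar b_j\in S_j$. We set $\bar a_1=\bar b_1$, and $\bar a_j=\bar b_j-\bar b_{j-1}$ for $j>1$.

In round $j$, the tuples $\bar a_1,\dots,\bar a_{j-1}$ are known. We choose $r_j$ so that $\|f(y_1,\dots,y_n)\|\le\eta$ whenever at least one argument has norm at most $r_j$, and every argument of larger norm is an entry of one of these known tuples. This is possible because there are finitely many ways to place the known entries, $f$ is continuous, and $f$ vanishes when one argument is $0$.

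Let $\bar x\in S_n$ and put $\bar a_{n+1}=\bar x-\bar b_n$. For $i>j$, the tuple $\bar a_i$ is a difference of two points of $S_j$, so its entries have norm at most $r_j$. Write $a_{i,q}$ for the $q$-th entry of $\bar a_i$. Since $\bar x=\bar a_1+\dots+\bar a_{n+1}$ and $\bar b_n=\bar a_1+\dots+\bar a_n$, multiadditivity gives
\[
f(\bar x)-f(\bar b_n)=\sum f(a_{i_1,1},\dots,a_{i_n,n}),
\]
where the sum is over those $(i_1,\dots,i_n)\in\{1,\dots,n+1\}^n$ in which $n+1$ occurs.

In each summand, some $j\in\{1,\dots,n\}$ is missing from $i_1,\dots,i_n$. The arguments with $i_q<j$ were known in round $j$. The other arguments, of which there is at least one, have norm at most $r_j$. So the summand has norm at most $\eta$. It follows that $\|f(\bar x)-f(\bar b_n)\|\le\epsilon/2$, and hence $\diam f(S_n)\le\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rings}]
By Lemmas \ref{lem:grouprank} and \ref{lem:multi}, every Polish algebra in $\V$ has rank at most $\omega$. Apply Theorem \ref{thm:criterion}.
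\end{proof}

\begin{exa}
Theorem \ref{thm:rings} covers every variety of rings, with or without unit and not necessarily associative. This includes commutative rings, Lie rings and Jordan rings. It also includes Boolean rings, which are term equivalent to Boolean algebras. Further instances are differential rings, and modules and algebras over a fixed countable discrete commutative ring.
\end{exa}

\section{Varieties without a Surjectively Universal Algebra}\label{sec:negative}

The obstruction in this section does not need a group reduct. We define continuous functions of two variables whose evaluation takes arbitrarily many rounds, show that a single Polish algebra cannot simulate all of them, and then encode them in concrete algebras.

\subsection{Pointer Chasing with an Ordinal Clock}

For a countable ordinal $\lambda$, let $K_\lambda=\N\times(\lambda+1)\times\Ftwo$ with the discrete topology, and let $X_\lambda=K_\lambda^\N$.

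\begin{defi}\label{def:pointer}
The function $c_\lambda:X_\lambda\times X_\lambda\to\Ftwo$ is computed as follows. A \emph{state} consists of a side ($\mathsf L$ or $\mathsf R$), an address $i\in\N$ and a clock $\beta\le\lambda$. The run on $(x,z)$ starts in the state $(\mathsf L,0,\lambda)$. In a state with address $i$ and clock $\beta$, it reads a triple $(i',\beta',b)$, which is $x(i)$ if the side is $\mathsf L$ and $z(i)$ if the side is $\mathsf R$.
\begin{itemize}
\item If $\beta'<\beta$, the run moves to the other side, with address $i'$ and clock $\beta'$.
\item Otherwise it stops, and $c_\lambda(x,z)=b$.
\end{itemize}
\end{defi}

The clock decreases, so every run stops after reading finitely many entries. Hence $c_\lambda$ is continuous.

For a finite sequence $s$ from $K_\lambda$, let $|s|$ be its length and $[s]\subseteq X_\lambda$ the cylinder of its extensions. Call $Y\subseteq[s]$ \emph{large in} $[s]$ if $Y\cap[s']$ is nonmeagre for every $s'$ extending $s$. In that case $Y\cap[s']$ is large in $[s']$.

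\begin{lem}\label{lem:shrink}
Let $Y$ be large in $[s]$, let $\xi$ be any map from $X_\lambda$ to a separable metric space, and let $r>0$. There are an extension $s'$ of $s$ and a set $Y'\subseteq Y$, large in $[s']$, with $\diam\xi(Y')\le r$.
\end{lem}
\begin{proof}
The target is a countable union of sets of diameter at most $r$. So there is a nonmeagre $Y_0\subseteq Y$ with $\diam\xi(Y_0)\le r$. Suppose that every extension of $s$ had a further extension $s''$ with $Y_0\cap[s'']$ meagre. These countably many cylinders would have a dense open union in $[s]$, so $Y_0$ would be meagre. Hence $Y'=Y_0\cap[s']$ is large in $[s']$ for some extension $s'$ of $s$.
\end{proof}

In the next lemma, $2\cdot\rho$ is the ordinal product, so that $\rho'<\rho$ implies $2\cdot\rho'+1<2\cdot\rho$. No regularity is required of the maps $\xi$ and $\zeta$.

\begin{lem}\label{lem:lower}
Let $(U,d)$ be a complete separable metric space, and let $g:U^{3+m}\to U$ be continuous. Let $\bar w\in U^m$, $\epsilon>0$ and $\xi,\zeta:X_\lambda\to U$ be such that, for all $x,x',z\in X_\lambda$,
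\begin{equation}\label{eq:sep}
c_\lambda(x,z)\ne c_\lambda(x',z)\ \Longrightarrow\ d\big(g(\xi x,\xi x',\zeta z,\bar w),\,g(\xi x,\xi x,\zeta z,\bar w)\big)>\epsilon.
\end{equation}
Then $\lambda\le2\cdot\rk_{g,\epsilon}(U^{3+m})$.
\end{lem}
\begin{proof}
A \emph{position with clock $\beta$} is a tuple $(s,v,Y,Z)$ such that:
\begin{itemize}
\item $Y$ is large in $[s]$ and $Z$ is large in $[v]$;
\item for some $i\ge|s|$, the run on every pair in $[s]\times[v]$ passes through the state $(\mathsf L,i,\beta)$.
\end{itemize}
Put $\Bx(Y,Z)=\xi(Y)\times\xi(Y)\times\zeta(Z)\times\{\bar w\}$. We prove by induction on $\rho$ that
\begin{equation}\label{eq:claim}
\text{if $(s,v,Y,Z)$ is a position with clock $\beta>2\cdot\rho$, then }\Bx(Y,Z)\notin\R_\rho(g,\epsilon).
\end{equation}
The lemma follows by applying \eqref{eq:claim} to $(\emptyset,\emptyset,X_\lambda,X_\lambda)$, which is a position with clock $\lambda$.

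Let $\rho=0$. Since $Y$ is dense in $[s]$ and $i\ge|s|$, there are $x,x'\in Y$ with $x(i)=(0,\beta,0)$ and $x'(i)=(0,\beta,1)$. For any $z\in Z$ we then have $c_\lambda(x,z)=0$ and $c_\lambda(x',z)=1$. By \eqref{eq:sep}, $\Bx(Y,Z)\notin\R_0$.

Let $\rho>0$, and suppose that $\Bx(Y,Z)\in\R_\rho$, with $r$ as in Definition \ref{def:rank}. We shrink each side while the run is waiting on the other.
\begin{enumerate}[(a)]
\item By Lemma \ref{lem:shrink}, there are an extension $v'$ of $v$ and a set $Z'\subseteq Z$, large in $[v']$, with $\diam\zeta(Z')\le r$.
\item Extend $s$ to a sequence $s_1$ with $s_1(i)=(|v'|,\,2\cdot\rho,\,0)$. By Lemma \ref{lem:shrink} applied to $Y\cap[s_1]$, there are an extension $s'$ of $s_1$ and a set $Y'\subseteq Y$, large in $[s']$, with $\diam\xi(Y')\le r$.
\item The set $\Bx(Y',Z')$ has diameter at most $r$, so it belongs to $\R_{\rho'}$ for some $\rho'<\rho$. Append the entry $(|s'|,\,2\cdot\rho'+1,\,0)$ to $v'$, call the result $v''$, and put $Z''=Z'\cap[v'']$.
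\end{enumerate}
Since $\beta>2\cdot\rho>2\cdot\rho'+1$, the run on every pair in $[s']\times[v'']$ passes through the states
\[
(\mathsf L,i,\beta),\qquad(\mathsf R,|v'|,2\cdot\rho),\qquad(\mathsf L,|s'|,2\cdot\rho'+1).
\]
So $(s',v'',Y',Z'')$ is a position with clock $2\cdot\rho'+1$. But $\Bx(Y',Z'')\in\R_{\rho'}$, as it is a subset of $\Bx(Y',Z')$. This contradicts the inductive hypothesis.
\end{proof}

\subsection{The Obstruction}

The hypothesis \eqref{eq:sep} asks for a single $\epsilon$ that works for all $x$, $x'$ and $z$. An identity that erases variables provides it, because continuity is then needed at one point only.

\begin{defi}[Coding]
Let $t(x,x',z,w)$ be a term such that $\V$ satisfies
\begin{equation}\label{eq:erase}
t(x,x,z,w)=w.
\end{equation}
A Polish algebra $A\in\V$ \emph{codes $c_\lambda$ via $t$} if there are maps $\xi,\zeta:X_\lambda\to A$ and an element $e\in A$ that is not in the closure of
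\[
\{t(\xi x,\xi x',\zeta z,e)\mid c_\lambda(x,z)\ne c_\lambda(x',z)\}.
\]
\end{defi}

\begin{prop}\label{prop:obstruction}
Let $t$ satisfy \eqref{eq:erase} in $\V$, and suppose that for every countable $\lambda$ some Polish algebra $A_\lambda\in\V$ codes $c_\lambda$ via $t$. Then no Polish algebra in $\V$ has a continuous homomorphism onto every $A_\lambda$.
\end{prop}
\begin{proof}
Let $U\in\V$ be a Polish algebra, with a compatible complete metric $d$. Let $g:U^4\to U$ be the term operation of $t$. Its rank is countable by Lemma \ref{lem:countable}, so we can choose a countable $\lambda>2\cdot\rk(g)$.

Suppose that $\pi:U\to A_\lambda$ is a continuous surjective homomorphism. Choose maps $\tilde\xi,\tilde\zeta:X_\lambda\to U$ and a point $\tilde e\in U$ that lift $\xi$, $\zeta$ and $e$. By continuity of $\pi$ at $\tilde e$, there is $\epsilon>0$ such that
\[
c_\lambda(x,z)\ne c_\lambda(x',z)\ \Longrightarrow\ d\big(g(\tilde\xi x,\tilde\xi x',\tilde\zeta z,\tilde e),\,\tilde e\big)>\epsilon.
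\]
As $U\in\V$, we have $\tilde e=g(\tilde\xi x,\tilde\xi x,\tilde\zeta z,\tilde e)$. So \eqref{eq:sep} holds, and Lemma \ref{lem:lower} gives $\lambda\le2\cdot\rk(g)$, a contradiction.
\end{proof}

\subsection{Loops, Mal'tsev Algebras and Near-Rings}

We recall the varieties in Theorem \ref{thm:negative}.
\begin{itemize}
\item A \emph{quasigroup} has operations $\cdot,\backslash,/$ with $x\backslash(xy)=y=x(x\backslash y)$ and $(yx)/x=y=(y/x)x$. A \emph{loop} is a quasigroup with a unit $1$.
\item A loop is \emph{left Bol} if its left translations satisfy $L_xL_yL_x=L_{x(yx)}$. A \emph{gyrogroup} is a left Bol loop in which all the maps $L_{xy}^{-1}L_xL_y$ are automorphisms (see \cite{SSS98}).
\item A \emph{Mal'tsev algebra} has one ternary operation $p$, with $p(x,x,y)=y=p(y,x,x)$.
\item A \emph{near-ring} is a group $(A,+)$ with an associative multiplication that satisfies $(x+y)z=xz+yz$.
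\end{itemize}

Fix $\lambda$, and write $X=X_\lambda$ and $c=c_\lambda$. We give the countably infinite set $K_\lambda$ the structure of an $\Ftwo$-vector space, so that $X$ becomes a Polish group of exponent $2$. Let $B=X\times X$, and define the continuous function $g:B\to\Ftwo$ by $g(b)=c(b)+c(0)$. Then $g(0)=0$. For loops and near-rings we use the space $B\times\Ftwo\times\Ftwo$, with
\begin{equation}\label{eq:codes}
\xi x=((x,0),0,0),\qquad\zeta z=((0,z),0,0),\qquad e=(0,1,0).
\end{equation}

\begin{lem}\label{lem:loop}
The space $B\times\Ftwo\times\Ftwo$, with the multiplication
\[
(b,i,j)(b',i',j')=(b+b',\ i+i',\ j+j'+g(b)\,i'),
\]
is a Polish gyrogroup. It codes $c$ via a term in $\cdot$ and $\backslash$ that does not depend on $\lambda$ and satisfies \eqref{eq:erase} in all quasigroups.
\end{lem}
\begin{proof}
The unit is $(0,0,0)$, and the divisions are the continuous operations
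\begin{align*}
(b,i,j)\backslash(b',i',j')&=(b+b',\ i+i',\ j+j'+g(b)(i+i')),\\
(b,i,j)/(b',i',j')&=(b+b',\ i+i',\ j+j'+g(b+b')\,i').
\end{align*}

Consider the permutations of the form
\[
(b,i,j)\mapsto(b+b_0,\ i+i_0,\ j+j_0+k_0\,i),\qquad b_0\in B,\quad i_0,j_0,k_0\in\Ftwo.
\]
They form a group, and under composition the parameters $b_0$ add, as do the parameters $k_0$. Such a permutation is a left translation exactly when $k_0=g(b_0)$. Since $L_xL_yL_x$ has the same parameters $b_0$ and $k_0$ as $L_y$, it is a left translation. Evaluating at the unit shows that it is $L_{x(yx)}$. The map $L_{xy}^{-1}L_xL_y$ belongs to the group and fixes the unit. So it is the identity or the map $(b,i,j)\mapsto(b,i,j+i)$, and both are automorphisms. Hence the loop is a gyrogroup.

Now put
\[
\kappa(y,w)=(wy)\backslash(yw),\qquad t(x,x',z,w)=\kappa(xz,w)\,\backslash\,\big(\kappa(x'z,w)\cdot w\big).
\]
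Every quasigroup satisfies $t(x,x,z,w)=w$. With the data \eqref{eq:codes}, we have $\xi x\cdot\zeta z=((x,z),0,0)$ and $\kappa((b,0,0),e)=(0,0,g(b))$. Therefore
\[
t(\xi x,\xi x',\zeta z,e)=(0,\ 1,\ c(x,z)+c(x',z)).
\]
When the two values of $c$ differ, this is the single point $(0,1,1)\ne e$.
\end{proof}

\begin{lem}\label{lem:nearring}
The space $B\times\Ftwo\times\Ftwo$, with coordinatewise addition and the multiplication
\[
(b,i,j)(b',i',j')=(0,\ 0,\ i\,g(b')),
\]
is a Polish near-ring. It codes $c$ via $t(x,x',z,w)=w(x+z)-w(x'+z)+w$.
\end{lem}
\begin{proof}
The multiplication is continuous and additive in its first argument. It is associative because every product of three elements is $0$, in either bracketing. The term $t$ satisfies \eqref{eq:erase} in every near-ring. With the data \eqref{eq:codes}, we again have $t(\xi x,\xi x',\zeta z,e)=(0,1,c(x,z)+c(x',z))$.
\end{proof}

\begin{lem}\label{lem:maltsev}
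For elements $y_q=(x_q,i_q,j_q)$ of $X\times\Ftwo\times\Ftwo$, define
\[
p(y_1,y_2,y_3)=y_1+y_2+y_3+\big(0,\ 0,\ (i_2+i_3)(c(x_1,x_3)+c(x_2,x_3))\big).
\]
This is a Polish Mal'tsev algebra. It codes $c$ via $t(x,x',z,w)=p(p(x,x',z),z,w)$.
\end{lem}
\begin{proof}
The last summand vanishes if $y_1=y_2$ or $y_2=y_3$, which gives the Mal'tsev identities. These identities imply \eqref{eq:erase}. Here we take $\xi x=(x,0,0)$, $\zeta z=(z,1,0)$ and $e=(0,1,0)$. Then
\begin{align*}
p(\xi x,\xi x',\zeta z)&=(x+x'+z,\ 1,\ c(x,z)+c(x',z)),\\
t(\xi x,\xi x',\zeta z,e)&=(x+x',\ 1,\ c(x,z)+c(x',z)).
\end{align*}
When the two values of $c$ differ, the result lies in the closed set of points with last coordinate $1$, which does not contain $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:negative}]
Apply Proposition \ref{prop:obstruction}. For quasigroups, loops, left Bol loops and gyrogroups use Lemma \ref{lem:loop}. For near-rings use Lemma \ref{lem:nearring}, and for Mal'tsev algebras use Lemma \ref{lem:maltsev}.
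\end{proof}

\begin{rem}
The same proof applies to every variety of quasigroups or loops that contains the loops of Lemma \ref{lem:loop}. These loops are close to being groups: each has a central subgroup of order $2$ whose quotient is an abelian group of exponent $2$.
\end{rem}

\section{Comparison with Relevant Literature}\label{sec:comparison}

\subsection{Comparison with \cite{Din12} by Ding and \cite{PU14} by Pestov and Uspenskij}

Both papers obtain a surjectively universal Polish group by completing a suitably topologised free group. In \cite{Din12} the topology comes from a Graev metric with scales \cite{DG07}. In \cite{PU14} the authors first construct a countable metrisable group of which every countable metrisable group is a quotient. The plan of fixing one countable object in advance, and adapting the homomorphism to the target, is theirs, and Section \ref{sec:universal} follows it.

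For groups the completion step is automatic, since the two-sided completion of a topological group is always a group. This is no longer true once arbitrary continuous operations are present. The paths and clocks of Subsection \ref{sub:def} are there to make the operations extend, and Theorem \ref{thm:negative} shows that some restriction of this kind is unavoidable. Theorem \ref{thm:bounded} uses no group structure, and it applies to all countable ranks, whereas groups only require rank $2$. We claim no novelty for varieties of groups.

\subsection{Comparison with Ordinal Indices and Communication Complexity}

Using an ordinal index to rule out universal objects goes back to Szlenk \cite{Szl68}. The pattern of Theorem \ref{thm:criterion}, in which a countable bound on an index is also sufficient, is familiar from Banach space theory. See, e.g., the work of Dodos \cite{Dod10} on surjectively universal spaces. Those indices measure the size of a space, while the rank used here measures how far its operations are from being uniformly continuous.

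Pointer chasing is the standard example showing that extra rounds of communication add power \cite{PS84,NW93}. Definition \ref{def:pointer} equips it with an ordinal clock, and the proof of Lemma \ref{lem:lower} is the usual round-by-round adversary argument, with Baire category in place of counting.

\section{Conclusions and Directions for Future Work}\label{sec:conclusion}

We have shown that the existence of a surjectively universal Polish algebra depends on the identities of the variety. In the presence of a group reduct, it is equivalent to a countable bound on the rank. Such a bound holds for groups and for all multiadditive structures. Universality fails for near-rings, for Mal'tsev algebras, and for several varieties of loops.

A first direction is to extend Theorem \ref{thm:criterion} to all varieties with a Mal'tsev term. Our proof uses the group reduct to assign complete metrics to all quotients of a fixed algebra in a Borel way, and we do not have a substitute for this step.

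A second direction concerns varieties that our results do not decide. Moufang loops are one example. Lattices are another: there, monotonicity forces any term satisfying \eqref{eq:erase} to equal $w$ identically, so Proposition \ref{prop:obstruction} gives nothing.

Finally, we treated scalars as discrete. For algebras over $\mathbb R$ with jointly continuous scalar multiplication, the radii in Lemma \ref{lem:interpret} would have to be compatible with the fixed metric of the scalars. We leave open whether the construction can be adapted to this setting.

\end{document}
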